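\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\def\CC{\mathbf C}\def\PP{\mathbf P}\def\fg{\mathfrak g}\def\fsl{\mathfrak{sl}}
\def\fS{\mathfrak S}\def\fA{\mathfrak A}
\def\Aut{\mathrm{Aut}}\def\Hom{\mathrm{Hom}}\def\tr{\operatorname{tr}}\def\Pf{\mathrm{Pf}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PGL{\mathrm{PGL}}\def\PSL{\mathrm{PSL}}
\def\SO{\mathrm{SO}}\def\Sp{\mathrm{Sp}}\def\diag{\mathrm{diag}}\def\Dic{\mathrm{Dic}}

\begin{document}
\title[Automorphism groups of prime Fano threefolds]{The automorphism groups of prime Fano threefolds of genus seven to ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the automorphism groups of all smooth prime Fano threefolds of genus $7,8,9,10$. There are respectively $20,16,16,15$ of them. In every dimension where Dedieu and Manivel showed that a general Mukai variety of one of these genera has no automorphisms, we also find the exact codimension of the locus of those that have some.
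\end{abstract}
\maketitle

\section{Introduction}

Smooth complex Fano varieties of Picard number one and coindex three are known as Mukai varieties. In dimension three they are the prime Fano threefolds. In genus $7\le g\le 10$, each of them is a transverse linear section
$$X_K=M_g\cap\PP(K^\perp)$$
of a homogeneous variety $M_g\subset\PP(W^*)$, where $W$ is a representation of a simple group $G$ and $K\subset W$ has dimension $k$ \cite{M1,BKM}. The projective dual variety gives a \emph{dual section} $Y_K=M_g^\vee\cap\PP(K)$. For threefolds the data are as follows.

\begin{center}\small
\begin{tabular}{c|ccccl}
$g$&$G$&$W$&$M_g$&$k$&$Y_K$\\\hline
7&$\mathrm{Spin}_{10}$&half-spin&spinor tenfold&7&curve of genus $7$\\
8&$\SL_6$&$\wedge^2\CC^6$&$\mathrm G(2,6)$&5&cubic threefold\\
9&$\Sp_6$&$\wedge^{\langle3\rangle}\CC^6$&$\mathrm{LG}(3,6)$&3&plane quartic\\
10&$G_2$&$\fg_2$&adjoint variety&2&six points on a line
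\end{tabular}
\end{center}

Dedieu and Manivel \cite[Theorem 1]{DM} determined when the \emph{general} $X_K$ has trivial automorphism group, and this is so for all four families of threefolds. Our first result describes the group of \emph{every} smooth threefold. We write $Z_n$ for the cyclic group of order $n$ and $D_n$ for the dihedral group of order $2n$.

\begin{theorem}\label{main}
A group is the automorphism group of a smooth prime Fano threefold of genus $g\in\{7,8,9,10\}$ if and only if it appears in row $g$ below.
\begin{center}\small
\begin{tabular}{c|p{4.2cm}|p{6.2cm}}
$g$&maximal groups&other groups\\\hline
$7$&$\PSL_2(8)$, $Z_9\rtimes Z_6$, $Z_2\times\fA_4$, $D_8$, $Z_5$&
$1$, $Z_2$, $Z_3$, $Z_4$, $Z_6$, $Z_9$, $Z_2^2$, $Z_2^3$, $Z_3^2$, $\fS_3$, $D_4$, $D_7$, $D_9$, $\fA_4$, $Z_3\times\fS_3$\\\hline
$8$&$\PSL_2(11)$, $Z_3\rtimes D_4$, $Z_5\rtimes Z_4$, $Z_8$&
$1$, $Z_2$, $Z_3$, $Z_4$, $Z_6$, $Z_2^2$, $\fS_3$, $D_4$, $D_5$, $D_6$, $\fA_4$, $\fA_5$\\\hline
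$9$&$Z_2^2\times\fS_3$, $Z_2\times\fA_4$, $Z_7\rtimes Z_3$, $D_8$, $Z_9$&
$1$, $Z_2$, $Z_3$, $Z_4$, $Z_6$, $Z_2^2$, $Z_2^3$, $\fS_3$, $D_4$, $D_6$, $\fA_4$\\\hline
$10$&$\GL_2(3)$, $\fS_3\times\fS_3$, $Z_{10}$&
$1$, $Z_2$, $Z_3$, $Z_5$, $Z_6$, $Z_2^2$, $Z_3^2$, $\fS_3$, $D_4$, $D_6$, $Z_3\times\fS_3$, $Z_3^2\rtimes Z_2$
\end{tabular}
\end{center}
\end{theorem}

In $Z_3\rtimes D_4$ the kernel of the action is $Z_2^2$, and in $Z_3^2\rtimes Z_2$ the action is by inversion. In the other semidirect products it is faithful.

\begin{coro}\label{cor}
A finite group acts faithfully on some smooth prime Fano threefold of genus $g$ if and only if it embeds in a maximal group of row $g$. For $g=7,8,9,10$ the largest possible orders are $504$, $660$, $24$, $48$.
\end{coro}

Our second result makes the generic triviality sharp in the whole range where it holds.

\begin{theorem}\label{codim}
Among the subspaces $K$ defining a smooth $n$-dimensional section of $M_g$, those with $\Aut(X_K)\ne1$ form a locus of exactly the following codimension:
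$$\begin{array}{c|ccccccc}
(g,n)&(7,3)&(7,4)&(7,5)&(8,3)&(8,4)&(9,3)&(10,3)\\\hline
\text{codimension}&8&6&4&6&3&4&4
\end{array}$$
\end{theorem}

We do not obtain complete lists of groups in the three cases with $n>3$.

The groups in Theorem \ref{main} were shown to be finite by Kuznetsov, Prokhorov and Shramov \cite[Corollary 4.3.5]{KPS}, who related them to the Hilbert scheme of conics. Konovalov \cite{Ko} proved that their orders divide
$$2^93^5\cdot5\cdot7,\qquad 2^{12}3^2\cdot5\cdot11,\qquad 2^{11}3^4\cdot7,\qquad 2^73^5\cdot5,$$
and conjectured that every prime appearing here occurs. Theorem \ref{main} confirms this, and shows that the optimal numbers are $2^43^3\cdot5\cdot7$, $2^3\cdot3\cdot5\cdot11$, $2^43^2\cdot7$ and $2^43^2\cdot5$. The actions of $\PSL_2(8)$ and $\PSL_2(11)$ are well known \cite{Pr}.

In genus $8$, Corollary \ref{cor} is due to Tschinkel and Zhang \cite{TZ}, who started from the classification for cubic threefolds \cite{WY}. We use their result, and our contribution there is to decide which subgroups are full automorphism groups. In genus $7$, the reduction to curves is due to Mukai \cite{M2}. Sections of small codimension, which always have automorphisms, are studied in \cite{PZ,Li,LM}.

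The eigenspace counts below follow the method of \cite{DM}. To reach special members we combine them with the smoothness of $Y_K$, which strongly restricts the eigenvectors that $K$ may contain.

\section{Stabilizers of linear sections}

\subsection{Dual sections}
Let $\bar G$ be the adjoint group, $\fg$ its Lie algebra, and $\omega$ a primitive cube root of unity. If $X_K$ is smooth of dimension at least three, then $\Aut(X_K)$ is the stabilizer of $K$ in $\bar G$ (\cite[Proposition 4]{DM}, see also \cite[Theorem 1.1]{BKM}; the stabilizer acts faithfully because the Mukai bundle is simple). We make this identification throughout. The next criterion is standard, compare \cite{Ku}.

\begin{prop}
Let $k\le\dim M_g-3$. Then $X_K$ is a transverse section if and only if $\PP(K)$ meets $M_g^\vee$ only at smooth points, and transversally.
\end{prop}

\begin{proof}
Transversality fails at $x\in X_K$ exactly when $x$ lies in the contact locus of some $h\in Y_K$. If $h$ is a smooth point of $M_g^\vee$, then by reflexivity such an $x$ exists if and only if $\PP(K)$ is not transverse to $M_g^\vee$ at $h$. Singular points occur for $g=8,9,10$, and the contact locus of a general one is a quadric of dimension $4,2,1$ respectively. So the contact locus of any singular $h\in Y_K$ has dimension at least $k-1$, and meets $\PP(K^\perp)$.
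\end{proof}

\subsection{Counting moduli}
Let $\Gamma\subset\bar G$ be a finite group stabilizing $K$. The \emph{type} of $K$ is its class as a representation of the preimage of $\Gamma$ in $G$. The subspaces of a given type form a product of Grassmannians. Put
$$\tau(\gamma)=\overline{\tr_K\gamma}\,(\tr_W\gamma-\tr_K\gamma)-\tr_\fg\gamma,\qquad
d(\Gamma)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\tau(\gamma).$$
Thus $d(\Gamma)$ is the dimension of that product minus $\dim\fg^\Gamma$. If $\Gamma$ is generated by $\gamma$, with eigenspaces of dimensions $w_i$ in $W$ and $k_i$ in $K$, this is
$$d(\gamma)=\sum k_i(w_i-k_i)-\dim\fg^\gamma.$$

\begin{lemma}\label{slice}
Let $X_K$ be a smooth threefold of genus $8$, $9$ or $10$, and let $\Gamma\subset\Aut(X_K)$.
\begin{enumerate}
\item If $d(\Gamma')<d(\Gamma)$ whenever $\Gamma\subsetneq\Gamma'\subset\Aut(X_K)$, then $\Gamma$ is the full automorphism group of some smooth threefold of the same genus.
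\item If $d(\Gamma')=d(\Gamma)$ for one such $\Gamma'$, then for every smooth $X_{K'}$ of the same type, the inclusion $\Gamma\subset\Aut(X_{K'})$ extends to an embedding of $\Gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The smooth sections form the complement of a discriminant divisor in the Grassmannian, hence an affine variety. Stabilizers are finite, so the action of $\bar G$ is proper and Luna's slice theorem applies. The slice at $K$ is $T=\Hom(K,W/K)/\fg$, whose character is $\tau$. In (1), a general vector of $T^\Gamma$ has stabilizer $\Gamma$. In (2) we have $T^\Gamma=T^{\Gamma'}$, so the claim holds near $K$. It extends to the whole irreducible family by properness, since the order of an element is constant under specialization.
\end{proof}

\subsection{Strategy for Theorem \ref{codim}}\label{strategy}
A nontrivial stabilizer contains an element of prime order, or its Lie algebra contains a nonzero nilpotent. The pairs $(K,\gamma)$, with $\gamma$ in a given class of prime order and $K$ of a given type, form a variety of dimension $\dim G+d(\gamma)$.

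Let $\mathcal O$ be a nonzero nilpotent orbit, and $(\beta_p)$ the partition dual to its Jordan type on $W$. By \cite[Proposition 6]{DM}, the subspaces stable under some element of $\mathcal O$ form a set of dimension at most $\dim G+d(\mathcal O)$, where
\begin{equation}\label{nilp}
d(\mathcal O)=\dim\mathcal O-1-\dim G+\max_{\sum c_p=k}\sum c_p(\beta_p-c_p).
\end{equation}
The maximum is at most $\frac14\sum\beta_p^2$.

There are countably many such families. So the codimension we seek is at least $m-\max d$, where $m=k(\dim W-k)-\dim G$. In the seven cases of the theorem, $m=18,15,10,15,9,12,10$.

Suppose that the maximum is attained by an involution $\gamma$ and a type with smooth members, and let $\fg_-$ be the $(-1)$-eigenspace of $\gamma$. Equality holds if the general $K$ of this type is stable under no nonzero element of $\fg_-$, because $(K,\gamma)\mapsto K$ is then generically finite. For threefolds this is automatic.

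\begin{lemma}\label{graph}
Let $\kappa=3/16$ for $g=7$ and $\kappa=1/6$ for $g=8$. Then
$$d(\gamma)\le-5+\sum_{k_i>0}\Big(k_i(w_i-k_i)+\frac{w_i}2-\kappa w_i^2\Big).$$
\end{lemma}

\begin{proof}
Join two distinct weights of $W$ if their difference is not a root. This gives the $5$-regular Clebsch graph on $16$ vertices, or the $6$-regular Kneser graph on $15$ vertices. Both have second eigenvalue $1$. So a set of $w$ vertices contains at most $w^2/4+w$, respectively $w^2/3+w$, ordered adjacent pairs. Every root is the difference of exactly four pairs of weights. Hence $\dim\fg^\gamma\ge5+\sum_{k_i>0}(\kappa w_i^2-w_i/2)$.
\end{proof}

\section{Genus $8$}

Here $M_8^\vee$ is the Pfaffian cubic. Tensors of rank two are singular points of it, so $K$ contains none. Until \S\ref{four}, $X_K$ is a smooth threefold.

\subsection{Elements of finite order}
Let $\gamma\in\SL_6$ be nonscalar of finite order, and stabilize $K$. We use two observations.

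(a) An eigenspace in $W$ is a sum of blocks $E\wedge E'$, where $E,E'$ are eigenspaces in $\CC^6$. On it $\Pf$ is zero, or is the product of the Pfaffians of the blocks. If it is irreducible, then $\gamma$ has two three-dimensional eigenspaces $A,B$, and the eigenspace is $A\otimes B$.

(b) On an eigenspace $K_\lambda$, only the derivatives of $\Pf|_K$ along $K_{\lambda^{-2}}$ can be nonzero. So either $\lambda^3=1$ and $\Pf$ is nonsingular on $K_\lambda$, or $\lambda^3\neq1$ and $\dim K_{\lambda^{-2}}\ge\dim K_\lambda$.

\begin{lemma}\label{g8}
$\Aut(X_K)$ acts faithfully on $\PP(K)$. An involution has multiplicities $(3,3)$ on $\CC^6$. An element of order three has multiplicities $(2,2,2)$ on $\CC^6$ and $(1,2,2)$ on $K$, and $\Pf$ is nonsingular on its three eigenspaces in $K$.
\end{lemma}

\begin{proof}
If $\dim K_\lambda\ge3$, then $K_\lambda\subset A\otimes B$ by (b) and (a). We have $K_\lambda\ne K$, since otherwise $\PP(K)$ would meet $\PP(A)\times\PP(B)$. As $\wedge^2A$ and $\wedge^2B$ consist of tensors of rank two, they must have the same eigenvalue. So $\gamma$ induces an involution.

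This proves the first two claims, and the multiplicities $(1,2,2)$ in order three. In that case $\lambda^3=1$, for otherwise (b) would make the three multiplicities equal. Each eigenspace thus contains a nondegenerate tensor. So the spectrum on $\CC^6$ is stable under $a\mapsto\lambda/a$ for three values of $\lambda$, hence under $a\mapsto\omega a$.
\end{proof}

Tschinkel and Zhang \cite[\S3]{TZ} proved that a finite group acts faithfully on smooth threefolds $X_K$ and $Y_K$ through $\PGL_6$ if and only if it embeds in $\PSL_2(11)$, $Z_3\rtimes D_4$, $Z_5\rtimes Z_4$ or $Z_8$. By Lemma \ref{g8} this applies to $\Aut(X_K)$. The subgroups of these four groups are the sixteen of Theorem \ref{main}, together with
$$Z_5,\quad Z_{11},\quad Z_{11}\rtimes Z_5,\quad Z_6\times Z_2,\quad \Dic_3,$$
the last being dicyclic of order $12$.

\begin{lemma}\label{unique}
For each of $Z_5$, $Z_{11}$, $Z_6\times Z_2$ and $\Dic_3$, the image in $\PGL_6$ and the type of $K$ are unique up to conjugation.
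\end{lemma}

\begin{proof}
For $p=5,11$, lift a generator to an element of order $p$ in $\SL_6$, and write weights modulo $p$. By (b), the weights of $K$ are stable under $j\mapsto-2j$. Each of them is the sum of two disjoint pairs of weights of $\CC^6$, since $K$ has no tensor of rank two.

For $p=5$, every weight occurs once in $K$. The tensor of weight zero is nondegenerate, so $\CC^6$ has weights $(\pm a,\pm b,\pm c)$. The condition on pairs for $j=1,2$ leaves only $(0,0,\pm1,\pm2)$.

For $p=11$ we may assume that $K$ has weights $1,9,4,3,5$. Any pair with such a sum $j$ belongs to a splitting of the six weights into pairs with sums $j,j,-2j$. Applying this for $j=1,9,4,3$ in turn, we can name the weights so that
\begin{gather*}
a+b=c+d=1,\quad e+f=a+c=9,\quad b+d=a+e=4,\\
c+f=3,\quad a+d\in\{3,5\}.
\end{gather*}
The solutions are $(0,1,9,3,4,5)$ and $(1,0,8,4,3,6)$. The second has only one pair with sum $5$.

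The other two groups contain a normal $Z_3$, which splits $K$ into a line and two planes. Normalize the action to be trivial on the line. On each plane $\Pf$ is a squarefree binary cubic, and a $2$-group preserving such a cubic is trivial or generated by a reflection.

For $Z_6\times Z_2$, the Klein group therefore acts on the two planes through distinct characters. Its lifts to $\CC^6$ anticommute, since they are traceless and $4\nmid6$. So $\CC^6=\CC^2\otimes\CC^3$, with the Klein group acting irreducibly on $\CC^2$ and $Z_3$ regularly on $\CC^3$. The normalizer permutes the resulting types transitively.

For $\Dic_3$ we get $K=1\oplus\rho\oplus\rho'$, where $\rho,\rho'$ are the two irreducible representations of dimension two. An element $\sigma$ of order four has eigenvalues $1,1,-1,i,-i$ on $K$. Let $A,B$ be the eigenspaces of $\sigma^2$. If $\sigma$ were scalar on $A$ or on $B$, then $K_1$ or $K_{-1}$ would consist of tensors of rank two. As the Schur multiplier is trivial, it follows that $\CC^6=1\oplus\chi\oplus\rho\oplus\rho'$ up to a twist, with $\chi$ of order four. The remaining twist of $K$ is fixed by the invariance of $\Pf$.
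\end{proof}

\subsection{Conclusion for threefolds}
For $\PSL_2(11)$, the character $\tau$ equals $3$ on involutions and $0$ in orders $3,5,6$. Also $d(Z_{11})=0$ by the weights above.

For $Z_3\rtimes D_4$, the description above gives $\tau=1$ on the two noncentral involutions commuting with $Z_3$, and $\tau=3$ on the other seven. It gives $\tau=0$ in order three and $\tau=-1$ in order four. In order six, $\tau=0$ if the cube is central and $\tau=-2$ otherwise. Let $Z_6'$ be generated by an element of the latter kind. The values of $d$ are then:
$$\begin{array}{c|ccccccc}
\PSL_2(11)&Z_2&Z_2^2&Z_3&\fS_3&Z_5,D_5,Z_6,D_6&\fA_4&\fA_5\\\hline
0&9&6&5&4&3&2&1
\end{array}$$
$$\begin{array}{c|cccc}
Z_3\rtimes D_4&Z_4&D_4&Z_6'&Z_6\times Z_2,\ \Dic_3\\\hline
1&4&3&2&1
\end{array}$$
Lemma \ref{slice}(1) realizes the nonmaximal groups of row $8$. Lemmas \ref{slice}(2) and \ref{unique} exclude the five extra groups. In prime order $d\le9$, with equality for an involution, so the codimension is $6$.

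\subsection{Codimension four}\label{four}
Let $k=4$. If $K$ lies in one eigenspace, then $K\subset A\otimes B$ by (a), and $d(\gamma)=3$. Otherwise each summand in Lemma \ref{graph} is at most $k_i^2/2+3k_i/2+3/8$, so $d(\gamma)<7$.

The Jordan types are listed in \cite[\S3.1]{DM}. Replacing the maximum in \eqref{nilp} by $\frac14\sum\beta_p^2$ gives $d(\mathcal O)<7$, except for the minimal orbit. For that orbit $\beta=(11,4)$ and $d(\mathcal O)=2$.

The value $d=6$ is attained by an involution, with $K$ the sum of a $3$-space in $A\otimes B$ and a line in $\wedge^2A\oplus\wedge^2B$. The cubic surface has the form $\det M(x,y,z)+w^2\ell(x,y,z)=0$ and is smooth in general. It has no vector fields, so any $\xi\in\fg_-$ preserving $K$ is scalar on $K$, hence zero on $K$. By \cite[Lemma 13]{DM}, no nonzero element of $\fg_-=\Hom(A,B)\oplus\Hom(B,A)$ kills a general $3$-space in $A\otimes B$. So the codimension is $9-6=3$.

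\section{Genus $10$}

The equation $\Delta$ of $M_{10}^\vee$ is the invariant sextic which restricts on a Cartan subalgebra to the product of the long roots. Let $X_K$ be a smooth threefold, so that $\Delta|_K$ is squarefree. Put $\Gamma=\Aut(X_K)$, and let $N$ be the kernel of its action on $K$.

\subsection{Elements of finite order}
\begin{lemma}
Either $N=1$, or $N$ is the centre of a subgroup $\SL_3\subset G_2$ and $K\subset\fsl_3$. The group $\Gamma/N$ acts faithfully on the genus two curve $y^2=\Delta|_K$.
\end{lemma}

\begin{proof}
The fixed algebra of a nontrivial semisimple element is $\fsl_3$, or lies in $\fsl_2\times\fsl_2$. On the latter $\Delta=q_1(q_1-9q_2)^2$ for two quadratic forms $q_1,q_2$. So every nontrivial element of $N$ generates the centre of some $\SL_3$. It has order three and trace $-2$ on $\CC^7$. There is no subgroup of order nine, since $7-8\cdot2<0$.

It remains to exclude an element $\gamma$ acting on $K$ by $\omega$. The Killing form would vanish on $K$. If $N\ne1$, this makes $\Delta|_K$ a square, because $\Delta$ is the discriminant on $\fsl_3$. So $\gamma$ has order three. Its $\omega$-eigenspace is the module $\CC^3$ of $\SL_3$ or the module $\CC\oplus S^3\CC^2$ of $\SL_2$. On the first, $\Delta=0$. On the second, every invariant sextic is divisible by the square of the linear invariant.
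\end{proof}

Suppose that some involution $\iota\in\Gamma$ acts on $K$ by $-1$. Its centralizer is $(\SL(A)\times\SL(B))/\pm1$, and $K\subset A\otimes S^3B$, with $A,B$ of dimension two. An element of $A\otimes S^3B$ is a pair of binary cubics. If they have a common root, the hyperplane is tangent to $\PP(A)\times\PP(B)\subset M_{10}$. It is then tangent to $M_{10}$, since it contains $\fg^\iota$. So $\Delta$ restricts to the resultant, up to a nonzero scalar.

View $K$ as a matrix $M(b):K\to A$ of cubics in $b=(s:t)$. Then $X_K$ is smooth if and only if
\begin{equation}\label{six}
\det M\text{ has six distinct roots, with six distinct lines }\ker M(b).
\end{equation}
This bijection between roots and lines is equivariant.

\subsection{The case $N=1$}
\begin{prop}\label{N1}
If $N=1$, then $\Gamma$ contains neither $Z_6\times Z_2$ nor $\Dic_3$, and it embeds in $\GL_2(3)$ or in $Z_{10}$. Subgroups $Z_4$ occur with only one class and type.
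\end{prop}

\begin{proof}
By Bolza's list for genus two, $\Gamma$ embeds in $\GL_2(3)$, $Z_{10}$ or $Z_3\rtimes D_4$. A subgroup of the last group embeds in the first unless it contains $Z_6\times Z_2$ or $\Dic_3$. These two groups contain the hyperelliptic involution $\iota$, which is also the square of every element of order four.

In $Z_6\times Z_2$, some element permutes the six roots cyclically. We may assume that $\det M=s^6-t^6$ and that this element multiplies $s/t$ by a primitive sixth root of unity. In eigenbases the entries of $M$ are monomials, hence multiples of $s^3$ or $t^3$. Then $\ker M(b)$ takes only two values at the roots, against \eqref{six}.

An element of order four has square $\iota$, so it acts trivially on $\PP(A)$ or on $\PP(B)$. By \eqref{six} it does not do so on $\PP(B)$. It is therefore conjugate to $(1,\diag(i,-i))$, with eigenvalues $i,-i$ on $K$. This proves the last claim.

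It also shows that $\Dic_3$ would act trivially on $\PP(A)$. An element of order three would then have an eigenvector of $K$ in $A\otimes s^2t$ or $A\otimes st^2$. This vector lies in $\ker M(b)$ for two values of $b$, against \eqref{six}.
\end{proof}

\subsection{The case $N=Z_3$}
Now $H=\Gamma/N\subset\Aut(\fsl_3)$. Write the characteristic polynomial on $K$ as $\lambda^3+q\lambda+c$. Since $4q^3+27c^2$ is squarefree, $q\ne0$ and $q,c$ have no common root. The group $H$ preserves $q$ and multiplies $c$ by a sign $\epsilon$. This sign is $-1$ exactly for the outer automorphisms, which invert $N$.

\begin{prop}\label{N3}
If $N=Z_3$, then $\Gamma$ embeds in $\fS_3\times\fS_3$.
\end{prop}

\begin{proof}
If $q=xy$, then $c$ involves $x^3$ and $y^3$, and $H\subset D_6$. If $q=x^2$, we may take $H$ diagonal. Then $c$ involves $y^3$, and $H\subset\diag(\mu_2,\mu_6)$.

An element of order three in $H$ is not conjugation by $\diag(1,1,\omega)$, since the eigenvectors with eigenvalue $\omega^{\pm1}$ would be nilpotent. So it is conjugation by $\diag(1,\omega,\omega^2)$. Hence $\Gamma=Q\rtimes P$, where $Q$ is $Z_3$ or $Z_3^2$ and $P\subset Z_2^2$. If $P=Z_2^2$, it contains $-1$, for which $\epsilon=-1$. This settles the case $Q=Z_3$.

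If $Q=Z_3^2$, it suffices to show that $P$ acts faithfully on $Q$. An involution centralizing $Q$ has $\epsilon=1$. For $q=xy$ it would have to be $-1$, which is impossible. For $q=x^2$ it would negate the $x$-axis of $K$. But it is a diagonal element of $\SL_3$, and this axis is fixed by $Q$, so consists of diagonal matrices.
\end{proof}

\subsection{Conclusion}
The matrices
$$M=\begin{pmatrix}s^3&t^3\\st^2&s^2t\end{pmatrix},\qquad M=\begin{pmatrix}s^3&t^3\\t^3&s^2t\end{pmatrix}$$
have determinants $st(s^4-t^4)$ and $t(s^5-t^5)$, and satisfy \eqref{six}. The first is the Jacobian matrix of the octahedral pencil $\langle s^4+t^4,s^2t^2\rangle$. So $|\Gamma|\ge48$ and $\Gamma=\GL_2(3)$. The second has a symmetry of order five, so $\Gamma=Z_{10}$.

For general $b$, the pencil
$$\begin{pmatrix}0&x&by\\y&0&x\\bx&y&0\end{pmatrix},\qquad q=-(2+b^2)xy,\quad c=-b(x^3+y^3),$$
has squarefree discriminant. It is preserved by $\diag(1,\omega,\omega^2)$, by the reversal of the basis and by minus the transposition. So $\Gamma=\fS_3\times\fS_3$.

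Next let $K=\{xE+y\Pi\}$, where $\Pi$ is a cyclic permutation matrix and $E$ is traceless diagonal, with distinct entries and $\tr E^2\ne0$. Then $q$ is a multiple of $x^2$ and $c=-(x^3\det E+y^3)$. The discriminant is squarefree and $Q=Z_3^2$. The involution $\diag(-1,1)$ was excluded above. So is $-1$, since an automorphism negating $E$ exchanges opposite root spaces. Finally $\diag(1,-1)$ requires $\det E=0$. For $E=\diag(1,0,-1)$ it is induced by minus the transposition across the antidiagonal. This realizes $Z_3^2$ and $Z_3\times\fS_3$.

Let $K$ be spanned by a regular element of the Cartan subalgebra and by a sum of root vectors for the two simple roots and the lowest root. The latter is regular semisimple, by Kostant. A torus element acts on $K$ by $\diag(1,e^{2\pi i/6})$, so $\Delta|_K=x^6+y^6$ after scaling. Here $N=1$, since a torus element fixing the simple root vectors is trivial. Every subgroup of $Z_3\rtimes D_4$ strictly containing this $Z_6$ contains $Z_6\times Z_2$. So $\Gamma=Z_6$.

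For $\GL_2(3)$ and $\fS_3\times\fS_3$, the character $\tau$ equals $2,1,-2,-1,-2$ in orders $2,3,4,6,8$. The values of $d$ are
$$\begin{array}{cccccc}
Z_2&Z_3,Z_2^2&\fS_3&Z_4,Z_6,D_4,D_6,Z_3^2\rtimes Z_2&\fS_3\times\fS_3&\GL_2(3)\\\hline
6&4&3&2&1&0
\end{array}$$
and $d=0$ for the subgroups of $\GL_2(3)$ containing $Z_8$ or the quaternion group. In the example with group $Z_{10}$ we have $d(Z_5)=3+2-4=1$ and $d(Z_{10})=0$. Lemma \ref{slice}(1) now realizes the rest of row $10$.

By Lemma \ref{slice}(2) and Proposition \ref{N1}, every $Z_4\subset\Gamma$ lies in some $D_4\subset\Gamma$. So if $\Gamma$ contains a $Z_4$, it is $D_4$ or $\GL_2(3)$. All other subgroups of the three maximal groups are in row $10$.

Finally, $d=6$ for involutions and $d\le4$ in order three. In order five, $\Delta|_K=x(x^5+y^5)$, so $1$ is an eigenvalue on $K$ and $d\le6-2$. The codimension is $4$.

\section{Genus $9$}

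Write the elements of $W$ as $(u,X,Y,v)$, with $X,Y$ symmetric $3\times3$ matrices. A scalar $t\in\GL_3\subset\Sp_6$ acts by $(t^3,t,t^{-1},t^{-3})$. The dual variety is the quartic
$$F=(uv-\tr XY)^2+4u\det Y+4v\det X-4\tr(X^\#Y^\#),$$
where $\#$ denotes the adjugate. Its smooth points form the orbit of $(0,\mathrm{Id},0,0)$ \cite{IR}. The weights of $W$ are the short ones $\pm\varepsilon_i$ and the long ones $\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$. All weight vectors are singular points.

A nondegenerate plane $A\subset\CC^6$ gives $W=(A\otimes V)\oplus A^\perp$, with $V$ a quadratic space of dimension five. On $A\otimes V$, viewed as pairs $(p,q)$ of vectors, $F$ is proportional to $\langle p,p\rangle\langle q,q\rangle-\langle p,q\rangle^2$. The vectors of $A^\perp$ and the tensors of rank one are singular points, so $K$ contains none.

Let $X_K$ be a smooth threefold and $\Gamma=\Aut(X_K)$. Let $N$ be the kernel and $H$ the image of its action on the plane quartic $Y_K$. We recall the following facts from \cite[\S6.5]{Do}, a \emph{homology} being a projectivity which fixes a line pointwise. The square of an automorphism of order $6$ or $8$ is a homology. Orders $7$ and $9$ occur only for
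$$x^3y+y^3z+z^3x\qquad\text{and}\qquad x^3y+y^3z+z^4,$$
whose groups are $\PSL_2(7)$ and $Z_9$. For every other smooth quartic the order of the group divides $96$.

\subsection{Elements of finite order}
We write $(t_1,t_2,t_3)$ for the class in $\Sp_6$ with eigenvalues $t_j^{\pm1}$.

\begin{lemma}\label{point}
If an element of finite order has an eigenvector with eigenvalue $t$ which is a smooth point of $M_9^\vee$, then its class is $(ts,t,t/s)$ for some $s$.
\end{lemma}

\begin{proof}
The stabilizer of $[0,\mathrm{Id},0,0]$ preserves the tangent hyperplane $v=0$. So it lies in a parabolic subgroup with Levi factor $\GL_3$, and its own Levi factor is $\CC^*\times\SO_3$.
\end{proof}

\begin{lemma}\label{homol}
Let $\gamma\ne\pm1$ stabilize $K$ and have an eigenspace $K'\subset K$ of dimension at least two. Up to sign, its class and its eigenvalues on $K$ are among
$$\begin{array}{c|cccc}
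\text{class}&\nu=(1,-1,-1)&\alpha=(i,i,i)&\beta=(1,i,i)&(1,\omega,\omega)\\\hline
\text{on }K&1,1,1&i,i,-i&1,1,-1&1,1,\omega^{\pm1}
\end{array}$$
\end{lemma}

\begin{proof}
The fixed scheme in $Y_K$ is smooth, so $F|_{K'}$ is squarefree. Up to sign, the eigenvalue on $K'$ is therefore $t=i$ or $t=1$, and Lemma \ref{point} applies.

Let $t=i$. If $s^2\ne1$, the $i$-eigenspace of $W$ has coordinates $v,X_{22},X_{13}$, and possibly $Y_{11},Y_{33}$. On it $F=4X_{13}^2(Y_{11}Y_{33}-vX_{22})$, which is not squarefree. So the class is $\alpha$. On each of its eigenspaces $F$ is reducible, so $K'\ne K$.

Let $t=1$, and let $A$ be a fixed plane with $\gamma=(s,s)$ on $A^\perp$. The eigenvalues on $V$ are $1,1,1,s^{\pm2}$. If $s=-1$, then $K\subset A\otimes V$ and we get $\nu$. Otherwise $K'\subset A\otimes\CC^3$, where the tensors of rank one have codimension two. So $K'\ne K$. Let $r$ be the third eigenvalue on $K$.

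If $r^3=1$, its eigenvector lies on $Y_K$, and $s=r^{\pm1}$ by Lemma \ref{point}. If not, smoothness forces $F$ to be nonzero on this eigenvector, so $r^4=1$. The $r$-eigenspace must then contain weights of both signs for the one-parameter group $(1,s,s)$. Thus $r=s^a=s^{-b}$ with $a,b\in\{1,2\}$, which gives $s=\pm i$ and $r=-1$.
\end{proof}

The nontrivial elements of $N$ thus have class $\nu$. Their lifts commute, because their two eigenspaces have different dimensions. So $N$ is $1$, $Z_2$ or $Z_2^2$. In the last case $\CC^6=A_1\oplus A_2\oplus A_3$ and $K\subset A_1\otimes A_2\otimes A_3$. The lifts to $\Gamma$ of a given involution of $H$ either all have class $\alpha$ and order two, or all have class $\beta$ and order four.

\begin{lemma}\label{three}
Let $c\in\Gamma$ have order three and commute with an element of $N$ with plane $A$. Then $c$ acts nontrivially on $\PP(A)$, and is not a homology of $\PP(K)$.
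\end{lemma}

\begin{proof}
It has an eigenvector on $Y_K$ with eigenvalue $\omega^{\pm1}$. By Lemma \ref{point} its class is $(\omega,\omega,\omega)$ or $(1,\omega,\omega)$. If it were trivial on $A$, this eigenvector would have rank one.

If $c$ is a homology, it therefore acts on $A^\perp$ as $(1,\omega)$. Its fixed vectors are the pairs $(p,q)$ taken from two isotropic planes of $V$. There $F$ is the square $-\langle p,q\rangle^2$, which is impossible.
\end{proof}

\begin{lemma}\label{79}
If $H$ has an element of order $7$ or $9$, then $N=1$. Both orders occur. In order $7$ the group $\Gamma$ contains $Z_7\rtimes Z_3$.
\end{lemma}

\begin{proof}
Lift the element to $\gamma\in\Sp_6$ of the same order. By the equations above, we may assume that $K$ has weights $(1,4,2)$ modulo $7$, or $(1,6,0)$ modulo $9$. Apply Lemma \ref{point} to the nonzero weights. In order $7$, the weights of $\CC^6$ are $\pm1,\pm2,\pm4$. In order $9$ they are $\pm1,\pm3,\pm c$, with $\pm3\pm c=2$ and $\pm1\pm c=3$, so $c=\pm4$.

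Each of the three relevant eigenspaces of $W$ is a plane. For a nonzero weight it is spanned by a short and a long weight vector, conjugate under the Weyl group to the pair $X_{23},X_{11}$. In weight zero it is spanned by two opposite long weight vectors.

The element $\gamma$ centralizes $N$. Otherwise it would permute $A_1,A_2,A_3$ cyclically, and its spectrum would be stable under $\omega$. As $\gamma$ is regular, $N$ is diagonal. If $N\ne1$, then $K\subset A_j\otimes V$ involves only the short weights $\pm\varepsilon_j$. But $K$ contains no weight vector, so it involves short weights with two different indices. Hence $N=1$.

Conversely, take a general vector in each of the three planes. At such a vector of nonzero weight $j$, the differential $dF$ is a nonzero multiple of a long weight coordinate, like $4\det X\,dv$. So it does not vanish on the chosen vector of weight $-3j$. In weight zero, $F\ne0$. Hence all three invariant monomials occur in $F|_K$, and $Y_K$ is smooth.

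In order $7$ we can choose $K$ stable under the cyclic permutation of the $\varepsilon_j$. The type is unique and $d(Z_7)=3-3=0$, so Lemma \ref{slice}(2) applies.
\end{proof}

\subsection{Finite subgroups}
\begin{prop}\label{beta}
If $\Gamma$ contains an element of class $\beta$, then it is $Z_4$, $Z_8$, $D_4$ or $D_8$. Otherwise $4$ does not divide $|H|$.
\end{prop}

\begin{proof}
An element of order four in $H$ is not a homology, by Lemma \ref{homol}. So a lift acts on $K$ by $c(1,i,-i)$. The isolated fixed point of its square is not on $Y_K$, so $c^4=1$ and the square has class $\beta$. In a Klein subgroup of $H$, the lifts commute on $K$ since $\dim K$ is odd. So the product of two elements of class $\alpha$ has class $\beta$, and the number of $\beta$'s is one or three. This proves the second claim.

Let $b$ have class $\beta$, and let $A$ be the plane of $b^2\in N$. On $V$, the element $b$ has eigenspaces of dimensions three and two. The space $K$ involves all of the first because $F|_{K'}$ is squarefree, and all of the second because it has no tensor of rank one. So $K\not\subset A\otimes A_2\otimes A_3$. Hence $N=Z_2$ and $H\subset\PGL(A)\times\SO(V)$.

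Every involution of $H$ has eigenvalues $1,1,1,-1,-1$ on $V$, and those of class $\beta$ are trivial on $\PP(A)$. Hence $H$ contains no quaternion group, whose faithful real irreducible representation has dimension four. Under a Klein subgroup, each nontrivial character occurs once in $V$. If its three involutions had class $\beta$, two of its three eigenlines in $K$ would have rank one. So exactly one has class $\beta$, and $\fA_4\not\subset H$.

As there is no homology of order four, $H$ contains neither $Z_8$ nor $Z_4\times Z_2$. Also $Z_2^3\not\subset\PGL_3$. So a Sylow $2$-subgroup embeds in $D_4$, and $|H|$ divides $24$ by Lemma \ref{79}. A subgroup of order three would be normal, since $\fA_4\not\subset H$. With $b$ it would generate $Z_6$, and then consist of homologies, or $\fS_3$, and then act trivially on $\PP(A)$. Lemma \ref{three} excludes both.

So $H$ is $Z_2$, $Z_4$, $Z_2^2$ or $D_4$. The known orders of the lifts determine $\Gamma$.
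\end{proof}

If there is no element of class $\beta$, all lifts of the involutions of $H$ are involutions, so they centralize $N$. With Lemmas \ref{three} and \ref{79} we obtain:
$$\begin{array}{c|cccccc}
H&1,\ Z_2&Z_3&\fS_3&Z_6&Z_7\rtimes Z_3&Z_9\\\hline
\Gamma&N\times H&N\times Z_3,\ \fA_4&N\times\fS_3&Z_6,\ Z_2\times\fA_4&H&H
\end{array}$$
This leaves the groups of row $9$, together with $Z_8$ and $Z_6\times Z_2$.

Each of these two has a unique type. For $Z_6\times Z_2$ this follows from Lemma \ref{three}. A generator of $Z_8$ acts on $A$ by $\pm1$ or $(i,-i)$, and on $V$ by $(i,-i,1,1,1)$ or $(i,-i,-1,-1,1)$. It has an eigenvector in $K$ with eigenvalue $\pm i$. This vector has rank two, which forces the second option both times. The eigenvalues on $K$ are then $i,-i,\pm1$. The sign is immaterial, since the generator is conjugate to its negative.

\subsection{Conclusion}
Note that $ax^2y^2+z(x^3+y^3)+bz^4$ is smooth when $ab\ne0$ and $16a^3b\ne27$. Take a unit vector $e\in V$ and a basis $m,m',n,n'$ of $e^\perp$. Let $K$ consist of the pairs
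$$p=xe+ym+zn,\qquad q=ye+xm'+zn'.$$
In the first two examples, the scalar products not listed are zero. Exchanging primed and unprimed vectors then induces $x\leftrightarrow y$. The parameters are general throughout.

\smallskip
(i) Let $\langle m,m\rangle=\langle m',m'\rangle=a$, $\langle m,m'\rangle=-1$ and $\langle n,n'\rangle=1$. The quartic $(x^2+ay^2)(ax^2+y^2)-z^4$ is smooth. The isometry $(m,m',n,n')\mapsto(-m,-m',in,-in')$ induces $(x,-y,iz)$. So $\Gamma=D_8$.

(ii) Let $\langle m,m'\rangle=b-1$, $\langle n,n'\rangle=1/(2b)$ and $\langle m,n\rangle=\langle m',n'\rangle=1/2$. The quartic $(1-b^2)x^2y^2+z(x^3+y^3)-z^4/(4b^2)$ is smooth. The isometry multiplying $n,m'$ by $\omega$ and $m,n'$ by $\omega^2$ gives a symmetry of class $(1,\omega,\omega)$. So $H=\fS_3$. Lemma \ref{three} excludes $N=Z_2^2$, and $\Gamma=D_6$.

(iii) Let $K=\{(z,xE,yE,z)\}$, with $E$ diagonal and $\tr E^2=0$. Diagonal sections of this kind also appear in \cite{A}. The quartic
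$$z^4+4\det E\cdot z(x^3+y^3)-4\tr\big((E^\#)^2\big)x^2y^2$$
is smooth, and $N=Z_2^2$. The scalar $\omega\in\GL_3$ and the exchange $(u,X)\leftrightarrow(v,Y)$ preserve $K$. So $\Gamma=Z_2^2\times\fS_3$.

(iv) Let $K=\{(x,\,y\,\mathrm{Id}+z\,\diag(1,\omega,\omega^2),\,ax\,\mathrm{Id},\,y)\}$. The quartic
$$4a^3x^4+(1-6a-3a^2)x^2y^2+4y^4+4yz^3$$
is smooth, and $N=Z_2^2$. The scalar $i\in\GL_3$ and the cyclic permutation of the indices preserve $K$. So $\Gamma=Z_2\times\fA_4$.

\smallskip
The character $\tau$ equals $4,2,0$ on $\nu,\alpha,\beta$, and $0$ in order eight. Its real part vanishes on $(1,\omega,\omega)$. In order six it equals $-2$ in (ii) and $-1$ in (iv). For subgroups in (i), (ii) and (iv) respectively, the values of $d$ are
$$\begin{array}{ccc|cc|ccccc}
Z_4&D_4&Z_8,D_8&\fS_3&D_6&\langle\nu\rangle&N&Z_3,Z_2^3&Z_6,\fA_4&Z_2\times\fA_4\\\hline
4&3&2&3&2&8&6&4&2&1
\end{array}$$
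In (iii), $d(Z_6\times Z_2)=1+2+2-3=2=d(Z_2^2\times\fS_3)$. So Lemma \ref{slice} realizes the rest of row $9$, and excludes $Z_8$ and $Z_6\times Z_2$. In prime order, $d=8$ for $\nu$, $d=7$ for $\alpha$, and $d\le4$ otherwise. The codimension is $4$.

\section{Genus $7$}

Mukai \cite{M2} proved that a smooth curve $C$ of genus $7$ is a transverse linear section of the spinor tenfold if and only if it has no $g^1_4$. His embedding is canonical, with $\CC^{10}$ given by the space $I$ of quadrics through the canonical curve. So for a threefold $\Aut(X_K)=\Aut(Y_K)$. We must classify the groups $\Gamma=\Aut(C)$ for the curves $C$ without $g^1_4$.

Let $f(\gamma)$ be the number of fixed points of $\gamma$. For a subgroup $P$ with quotient of genus $h$, the Hurwitz formula reads
\begin{equation}\label{RH}
12=|P|(2h-2)+\sum_{1\ne\gamma\in P}f(\gamma).
\end{equation}
If $\gamma$ has order $n$, the \emph{exponent} of a branch point of $C\to C/\gamma$ is the class $a$ modulo $n$ such that the local monodromy is $\gamma^a$. The exponents add up to zero.

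\subsection{Elements of finite order}
\begin{lemma}\label{cyc}
Up to the choice of a generator, the following hold.
\begin{enumerate}
\item In order $2$, $f=4$. In order $4$, $f=4$ with exponents $(1,1,3,3)$. In order $8$, $f=0$.
\item In order $3$, the exponents are $(1,1,1,2,2,2)$ (type A) or $(1,1,1)$ (type B).
\item In order $6$, $f=1$ and the square has type B.
\item The other possible prime orders are $5$, with exponents $(1,1,3)$, and $7$, with exponents $(1,6)$. The quotient is then elliptic.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $\gamma$ to $\mathrm{Spin}_{10}$. Put $\delta=\det(\gamma|_K)$ and $\Omega=H^0(\omega_C)$. Adjunction gives $\Omega=K^*\otimes\delta^{-1}$. So $I=\CC^{10}\otimes\delta^{-2}$ and $\det(\gamma|_\Omega)=\delta^{-8}$. Traces on $\CC^{10}$ are real, whence
\begin{equation}\label{det}
\det(\gamma|_\Omega)=1\quad\text{whenever }\tr(\gamma^2|_I)\text{ is real and nonzero.}
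\end{equation}
Traces on $I=S^2\Omega-H^0(\omega_C^2)$ are given by the Eichler formula, and multiplicities in $\Omega$ by the Chevalley--Weil formula.

(1) For an involution $h\ge3$, since otherwise $C$ has a $g^1_4$. By \eqref{det}, $7-h$ is even. So $h=3$ and $f=4$, and the trace on $I$ is $2$.

In order four, \eqref{RH} gives $f=0$ or $4$. For $f=0$ and for exponents $(1,1,1,1)$, the multiplicities of $1,i,-1,-i$ are $(2,2,1,2)$ and $(1,1,2,3)$ up to conjugation. Both violate \eqref{det}. For $(1,1,3,3)$ the trace on $I$ is again $2$.

In order eight, either $f=0$, or $h=0$ with exponents $(1,1,7,7)$, $(1,3,5,7)$ or $(1,1,3,3)$. In the first two cases each nontrivial eighth root of unity occurs once in $\Omega$. In the third the weights are $1,1,2,3,3,4,6$ up to sign. The determinant is always $-1$, against \eqref{det}.

(2) Here $h\ne0$. The remaining cases to exclude are $f=0$ and exponents $(1^6)$, with multiplicities $(3,2,2)$ and $(1,2,4)$. In both, the trace on $I$ has modulus one. So $\gamma$ has multiplicities $(4,3,3)$ on $\CC^{10}$. Its eigenspaces in $\PP(W)$ are a $\PP^3$ and two $\PP^5$. They meet the spinor variety in codimension two, in two lines and in two copies of $\PP^1\times\PP^2$. Multiplicity three would thus give a fixed point, and multiplicity four infinitely many.

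(3) We have $f\in\{1,4\}$, and \eqref{RH} gives $f+f(\gamma^2)=10-6h$. If $f=4$, then $h=0$ and the exponents are $(1,1,1,5,4)$. So $C$ is a curve $y^6=p_3(x)/((x-a)(x-b)^2)$ with $p_3$ cubic. The function $y$ has degree three, which is impossible.

(4) This follows from \eqref{RH}, since $f\ne1$ in prime order.
\end{proof}

\subsection{Finite subgroups}
We use repeatedly that point stabilizers are cyclic, and that the centralizer of $\gamma$ preserves the exponents of its fixed points.

\begin{lemma}\label{sylow}
The $2$-subgroups of $\Gamma$ embed in $Z_2^3$ or $D_8$, and the $3$-subgroups in $Z_9\rtimes Z_3$. Each $3$-subgroup of order at least nine has exactly one subgroup of type A. A subgroup $Z_5$ is its own normalizer. A subgroup $Z_7$ has normalizer $Z_7$ or $D_7$.
\end{lemma}

\begin{proof}
A $2$-group $P$ permutes the four fixed points of a central involution, with stabilizers of order at most four. So $|P|\le16$. Two elements of order four with the same square have the same fixed points, so generate the same group. This excludes $Z_4\times Z_2$ and the quaternion group.

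If $|P|=16$, then $P$ is transitive on the four points, and their stabilizer is a normal $Z_4$. Because of the exponents its centralizer has index two, so it is $Z_8$. Among the nonabelian groups of order $16$ containing $Z_8$, only $D_8$ avoids the two excluded subgroups.

For $Z_3^2$, \eqref{RH} shows that the four subgroups have $6,3,3,3$ fixed points. For $\gamma$ of order nine, $3$ divides $f$, and \eqref{RH} shows that $\gamma^3$ has type A and that $f\le3$. There is no element of order $27$, as its cube would fix six points.

A $3$-group $Q$ permutes a triple of fixed points of any central element of order three. So $|Q|\le27$. In case of equality, every such element is a cube, hence of type A. Then $Q$ is nonabelian and contains $Z_9$, so $Q=Z_9\rtimes Z_3$.

By the exponents, the normalizer of $Z_5$ centralizes it and fixes the third point. Modulo $Z_5$ it acts on an elliptic curve with a fixed point, so only the primes $2$ and $3$ can occur. An involution would have its four fixed points fixed by $Z_5$, which is impossible. An element of order $15$ would have rational quotient and exponents $(a,a,-2a)$, and $C$ would be hyperelliptic.

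Likewise the centralizer of $Z_7$ fixes both points. It has no element of order $2$ or $3$, whose three to six fixed points would all be fixed by $Z_7$. By the exponents, the normalizer acts on $Z_7$ through $\pm1$.
\end{proof}

\begin{prop}\label{g7list}
$\Gamma$ is one of the groups of row $7$.
\end{prop}

\begin{proof}
If $5$ divides $|\Gamma|$, Burnside's theorem gives a normal complement. Then $Z_5$ acts without nontrivial fixed elements on one Sylow subgroup of the complement for each prime. No group in Lemma \ref{sylow} has an automorphism of order five, so $\Gamma=Z_5$.

If $7$ divides $|\Gamma|$, there are $1$, $8$ or $36$ Sylow $7$-subgroups. So $|\Gamma|\in\{7,14,56,112,252,504\}$. Order $252$ is excluded by the same argument with a normal complement. In order $112$, $Z_7$ would act faithfully on the Fitting subgroup, which lies in $D_8$. In order $504$, $C$ is the Hurwitz curve of genus $7$ and $\Gamma=\PSL_2(8)$ \cite{Ma}. In order $56$, $C$ is a $Z_2^3$-cover of $\PP^1$ branched at the seventh roots of unity, with equivariant monodromy. The two such covers are exchanged by $x\mapsto1/x$. So $C$ is the Hurwitz curve again, and order $56$ does not occur.

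Otherwise $\Gamma$ is a solvable $\{2,3\}$-group. Suppose that it has a nontrivial normal $3$-subgroup, hence a normal $Z_3$. If this has type A, no involution centralizes it. If it has type B, it is central and every involution transposes two of its three fixed points. In both cases $\Gamma$ is $Q$ or $Q\rtimes Z_2$, with $Q$ a $3$-group. An involution inverts any subgroup of type A that it normalizes, and centralizes any of type B. So $Q\rtimes Z_2$ is one of $Z_6$, $\fS_3$, $D_9$, $Z_3\times\fS_3$, $Z_9\rtimes Z_6$.

In the remaining case, either $\Gamma$ is a $2$-group, or its Fitting subgroup is $Z_2^2$ or $Z_2^3$. In the latter event $\Gamma$ is $\fA_4$, $\fS_4$ or $Z_2\times\fA_4$. By \eqref{RH}, the elements of order three in $\fA_4$ have type B. They are not conjugate to their inverses, which excludes $\fS_4$.

It remains to remove $Z_7$, $Z_8$ and $Z_9\rtimes Z_3$. The first two have elliptic quotient and two branch points. The involution $x\mapsto a-x$ exchanging these points inverts the monodromy, so it lifts to $C$.

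For $Q=Z_9\rtimes Z_3$, \eqref{RH} forces a rational quotient with monodromy $x,y,(xy)^{-1}$ of orders $9,9,3$. Now $\Aut(Q)$ is transitive on the pairs formed by an element of order nine and a noncentral element of order three in a given coset of the centre. So some automorphism sends $(x,xy)$ to $(y,yx)$, and exchanges $x$ and $y$. The involution of $\PP^1$ exchanging the first two branch points and fixing the third therefore lifts to $C$.
\end{proof}

\subsection{Existence}
\begin{lemma}\label{tetra}
Let a finite group $P$ act on a curve of genus $7$ which has a $g^1_4$. Then $P$ commutes with a bielliptic involution, or a subgroup of index $1$ or $3$ preserves a base point free pencil of degree at most four.
\end{lemma}

\begin{proof}
By the Castelnuovo--Severi inequality, a $g^1_2$, a base point free $g^1_3$ and a bielliptic involution are each unique if they exist. Assume that none exists, and that $L_1,L_2$ are distinct $g^1_4$'s. Then $h^0(L_1+L_2)=4$, and $L_3=K_C-L_1-L_2$ is a $g^1_4$.

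If $L$ is yet another one, then $h^0(L_1+L_2+L)=6$. The base point free pencil trick gives $h^0(L_1+L_2-L)\ge2$. So the image of $|L_1+L_2|$ in $\PP^3$ lies on two quadrics. The curve is then a double cover of a quartic of genus at most one, a contradiction. Hence there are at most three $g^1_4$'s, and if there are exactly two, $L_3$ is invariant.
\end{proof}

\begin{prop}
The five maximal groups of row $7$ act on curves without $g^1_4$.
\end{prop}

\begin{proof}
By Proposition \ref{g7list} it suffices to treat $\PSL_2(8)$, $Z_5$, $Z_8$, $Z_9\rtimes Z_3$ and $Z_2\times\fA_4$. In the actions below, involutions have four fixed points, so none is bielliptic. The first alternative of Lemma \ref{tetra} would then give a faithful action on an elliptic curve. This is impossible for an element of order $5$, $7$ or $9$ with a fixed point. It is also impossible for $Z_8$ and $Z_2^3$, where some involution would be a translation. So only invariant pencils need to be excluded. For the simple group $\PSL_2(8)$, acting on the Hurwitz curve, this is immediate.

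\emph{The groups $Z_5$ and $Z_8$.} Take a cyclic cover of a general elliptic curve $E$, branched at very general points with exponents $(1,1,3)$, respectively $(2,6)$. If the group acts faithfully on an invariant pencil, the pencil is given by an eigenfunction. Its zeros and poles are ramification points, because free orbits are too large. A power of it gives a relation between the branch points on $E$, which is impossible.

If the action is not faithful, the group is $Z_8$ and the genus three curve $C/Z_2$ is hyperelliptic. The residual $Z_4$ acts faithfully on its hyperelliptic line, since its involution has four fixed points. Such curves $y^2=x^8+ax^4+1$ have one modulus, whereas ours have two.

\emph{The group $Q=Z_9\rtimes Z_3$.} Take a cover of $\PP^1$ with branching orders $9,9,3$. The centre fixes two orbits $T_1,T_2$ of three points. No subgroup of order three has rational quotient. So a subgroup of order nine preserving a pencil acts faithfully on it and is cyclic. The pencil is given by an eigenfunction $\varphi$ whose divisor has support $T_1\cup T_2$.

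If this $Z_9$ fixes one triple pointwise, the orders of $\varphi$ there are $n,4n,7n$ modulo $9$, with $n$ a unit. Hence $2\deg\varphi\ge1+2+4+3>8$, which is too large. Otherwise $\mathrm{div}\,\varphi=\pm(T_1-T_2)$. Then $\varphi$ is an eigenfunction of $Q$, and the centre $[Q,Q]$ acts trivially on the pencil, a contradiction.

\emph{The group $Z_2\times\fA_4$.} Write the involutions of $Z_2^3$ as $z,v_j,zv_j$ for $j=0,1,2$, with $v_0v_1v_2=1$. Take the cover of $\PP^1$ with these monodromies at $0,\omega^j,t\omega^j$. The rotation $x\mapsto\omega x$ lifts. If there is a $g^1_4$, then $Z_2^3$ preserves a pencil of degree at most four. Some involution $\sigma$ acts trivially on it, so $C/\sigma$ is hyperelliptic.

Now $C/\sigma$ is a $Z_2^2$-cover branched over three pairs $\{q_j=0\}$, with canonical map $(\sqrt{q_0}:\sqrt{q_1}:\sqrt{q_2})$. It is hyperelliptic exactly when the $q_j$ are linearly dependent. For $\sigma=z,v_0,zv_0$ the three quadrics are respectively
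\begin{gather*}
(x-\omega^j)(x-t\omega^j);\qquad x^2-tx,\ x^2+x+1,\ x^2+tx+t^2;\\
x^2-x,\ (x-\omega)(x-t\omega^2),\ (x-\omega^2)(x-t\omega).
\end{gather*}
Each triple is independent for general $t$.
\end{proof}

\subsection{Conclusion for threefolds}
By restriction, the other nontrivial groups of row $7$ act on curves without $g^1_4$, with the following signatures:
$$\begin{array}{llll}
Z_2\ (3;2^4)&Z_3\ (1;3^6)&Z_4\ (1;4^4)&Z_6\ (1;2,3,6)\\
Z_9\ (0;3,9^3)&Z_2^2\ (1;2^6)&Z_2^3\ (0;2^7)&Z_3^2\ (0;3^5)\\
\fS_3\ (0;2^4,3^3)&D_4\ (0;2^4,4^2)&D_7\ (0;2^4,7)&D_9\ (0;2^4,3)\\
\fA_4\ (0;2^2,3^3)&\multicolumn{3}{l}{Z_3\times\fS_3\ (0;2,3,3,6).}
\end{array}$$
By Singerman \cite{Si}, a general Fuchsian group of given signature is maximal, unless the signature is triangular or one of $(2;-)$, $(1;t)$, $(1;t,t)$, $(0;t,t,u,u)$. Having no $g^1_4$ is an open condition. So a general deformation of each action has exactly the given group. This completes the proof of Theorem \ref{main}.

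By Lemma \ref{cyc}, the curves with an involution have $10$ moduli, and those with an automorphism of odd prime order have at most $6$. The codimension is $8$.

\subsection{Codimensions five and six}
A smooth section has $Y_K$ empty for $k=5$. For $k=6$, $Y_K$ consists of twelve points spanning $\PP(K)$.

\begin{lemma}\label{eig}
Each projectivized eigenspace of a nontrivial semisimple element of $\bar G$ has dimension at most $9$, and meets the spinor variety in codimension at most three.
\end{lemma}

\begin{proof}
Write $W=\wedge^{\mathrm{even}}\CC^5$, with eigenvalues $1$, $t_it_j$, $t_it_jt_kt_l$, so that the eigenspace contains $1$. Near this point its pure spinors have dimension $a=\#\{t_it_j=1\}$ and codimension $b=\#\{t_it_jt_kt_l=1\}$.

A graph with five vertices and at least seven edges is connected and not bipartite. So $a\ge7$ would make the element trivial. This settles the case $b\le3$. If $b\ge4$, we may assume that $t_1=\dots=t_4=t$ and $t_5=t^{-3}$, with $t^2\ne1$. The eigenspace is then spanned by $1$ and a subspace of $\wedge^4\CC^5$, which consists of pure spinors.
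\end{proof}

Hence $w_i\le10$, with $k_i\le3$ for $k=5$ and $k_i\le4$ for $k=6$. For $k_i=1,2,3,4$, the summands in Lemma \ref{graph} are at most $2,\frac{13}3,\frac{22}3,\frac{41}4$. This gives $d(\gamma)\le6$ for $k=5$, and $d(\gamma)\le9$ for $k=6$.

The Jordan types are listed in \cite[\S6.2]{DM}. Using $\frac14\sum\beta_p^2$ in \eqref{nilp} gives $d(\mathcal O)<6$, except for the minimal orbit. There $\beta=(12,4)$, and $d(\mathcal O)$ is $3$ for $k=5$ and $6$ for $k=6$.

The bounds $6$ and $9$ are attained by $\gamma=\diag(-1^4,1^6)$, with $K$ of type $(3,2)$ and $(3,3)$. These types have smooth members. Indeed, an involution of a curve $Y_K$ has this class and type $(4,3)$, and its fixed points lie in the larger eigenspace. A general hyperplane containing the smaller one is transverse to the curve and avoids the fixed points. Within it, a general hyperplane containing either eigenspace avoids the twelve points.

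It remains to check the condition on $\fg_-$ from \S\ref{strategy}. It is open, so for $k=5$ one example suffices, smooth or not. Denote weight vectors by their signs, and let $K$ be spanned by
\begin{gather*}
v_1=({-}{-}{+}{-}{-}),\quad v_2=({-}{+}{-}{+}{+}),\quad v_3=({+}{-}{-}{+}{+}),\quad v_4=({+}{+}{+}{-}{-}),\\
w=({+}{+}{+}{+}{+})+({-}{-}{-}{-}{+}).
\end{gather*}
Each of the $24$ root vectors of $\fg_-$ changes one of the first two signs and one of the last three. It is nonzero on exactly one $v_i$, which it sends to a weight vector outside $\langle v_1,\dots,v_4\rangle$.

So an element $\xi\in\fg_-$ preserving $K$ has the form $a\xi_2+b\xi_3$, where $\xi_i$ is the sum of two commuting root vectors with $\xi_iv_i=w$. The vectors $\xi_iw=\xi_i^2v_i$ are nonzero, of weights $({+}{-}{+}{-}{+})$ and $({-}{+}{+}{-}{+})$. They are independent modulo $K$, so $\xi=0$.

For $k=6$, the identity component of the stabilizer fixes the twelve points. It contains no nontrivial semisimple element. Indeed, the spinor variety is cut out by quadrics, so the eigenspaces would contain at most $\sum2^{k_i-1}\le10$ of the points. The component is therefore unipotent, and acts trivially on $K$. Any $\xi\in\fg_-$ preserving a general $K$ of type $(3,3)$ thus preserves a general subspace of type $(3,2)$, and vanishes.

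The codimensions are $10-6=4$ and $15-9=6$. This completes the proof of Theorem \ref{codim}.

\end{document}
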